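\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hd}{\mathbb H^d}
\newcommand{\Sp}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\newcommand{\bt}{\mathbf t}
\newcommand{\origin}{\mathbf o}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}

\title{\textsc{Face volume densities of hyperbolic Poisson--Voronoi tessellations by comparison with the sphere}}
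\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the formula of D'Achille and Th\"ale for the $k$-volume density of the Poisson--Voronoi tessellation of $d$-dimensional hyperbolic space, for all $d\geq2$, all $0\leq k\leq d-1$ and every intensity. Shrinking the observation window to a point gives the formula up to a constant, which is the same for hyperbolic space and for the sphere. On the sphere the constant can be read off, because the set equidistant from $d-k+1$ generic points is always a great $k$-sphere. The proof needs no Blaschke--Petkantschin formula, no coarea formula and no moment formula for random simplices. Miles' formula for the mean volume of a random inscribed simplex is obtained as a consequence.\\[0.4cm]
\noindent\textbf{Keywords:} face volume density; hyperbolic geometry; Poisson--Voronoi tessellation; random simplex; spherical geometry\\
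\noindent\textbf{MSC (2020):} 52A55, 60D05, 60G55
\end{abstract}

\section{Introduction and main result}

\paragraph{Face volume densities in Euclidean spaces.}
A Poisson point process divides space into cells, each location being assigned to its nearest point of the process. A basic measure of the size of this Poisson--Voronoi tessellation is the mean $k$-dimensional volume of its $k$-faces per unit volume of space. In $\R^d$ these densities are classical, see \cite{Moller} and \cite[Section 10.2]{SW08}. Their usual derivation has three stages. The Mecke equation produces an integral over tuples of nuclei, a change of variables of Blaschke--Petkantschin type separates a radius from a tuple of directions, and the integral over the directions is evaluated with Miles' moment formula for random simplices \cite{Miles}.

\paragraph{Face volume densities in hyperbolic spaces.}
Isokawa \cite{Iso2,Iso3} computed mean values for the hyperbolic tessellation in dimensions two and three. In general dimension, Godland, Kabluchko and Th\"ale \cite{GKT} found the mean face numbers of the typical cell, and Chapron \cite[Proposition 2.1.1]{Chapron} proved the change of variables suited to vertices. The volume densities for all $d$ and $k$ were determined by D'Achille and Th\"ale \cite{DT}, who applied them to the low-intensity limit, the ideal Poisson--Voronoi tessellation (IPVT) of \cite{IPVT}.

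Their proof, the only one we know for general $d$ and $k$, follows the three stages above. For the second stage they construct an incidence manifold of centres and nuclei, apply the coarea formula to its two projections, relate the normal Jacobians of these projections to those of the defining equations, and compute three Jacobians. For the third stage they quote Miles' formula, whose standard proof \cite[Theorem 8.2.3]{SW08} rests on further Blaschke--Petkantschin formulas.

\paragraph{Comparison with the sphere.}
We keep the first stage and replace the other two. By invariance, the density may be computed in a ball of radius about $\eps$. The nuclei of a face meeting this ball have the same distance from its centre up to $O(\eps)$, so ordinary polar coordinates and dominated convergence give the answer up to a constant. The same lines apply to the unit sphere $\Sp^d$ and give the same constant. On $\Sp^d$, however, the whole space is available as a window, and the equidistant set of $d-k+1$ generic points has a volume which does not depend on the points. This determines the constant.

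Several of these ideas have precedents. Fixing a constant by means of a convenient example is a standard device of integral geometry, used repeatedly in \cite{SW08}. That such constants do not depend on the curvature is the theme of Howard's transfer principle \cite{Howard}, although we do not use that result. Small balls were used in \cite[Proposition 5.3]{IPVT} to find the density for $k=d-1$ in the IPVT.

\paragraph{Formulation of the main result.}
Let $\Hd$ be the hyperbolic space of dimension $d\geq2$ and curvature $-1$, with distance $\dist$ and Hausdorff measures $\cH^m$. For $\lambda>0$, let $\eta_\lambda$ be a Poisson process with intensity measure $\lambda\cH^d$. The cell of a nucleus $x\in\eta_\lambda$ is
\[
C(x)=\{y\in\Hd:\dist(y,x)\leq\dist(y,z)\text{ for all }z\in\eta_\lambda\},
\]
and $X_k(\eta_\lambda)$ is the set of $k$-dimensional faces of cells, each face being counted once. The quantity of interest is
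\[
D_{d,k}(\lambda)=\frac1{\cH^d(W)}\,\EE\sum_{F\in X_k(\eta_\lambda)}\cH^k(F\cap W),
\]
where $W\subset\Hd$ is any bounded Borel set of positive volume. Write $\omega_m=2\pi^{m/2}/\Gamma(m/2)$ for the volume of $\Sp^{m-1}$, so that $\omega_1=2$, and $b_d(r)=\omega_d\int_0^r\sinh^{d-1}(s)\,\dd s$ for the volume of a ball of radius $r$ in $\Hd$. Throughout,
\begin{equation}\label{eq:A}
q=d-k,\qquad n=(d-1)(q+1),\qquad
A_{d,q}=\frac{\omega_{n+1}\,\omega_{d+1}^q\,\omega_{k+1}}{\omega_{n+2}}.
\end{equation}
Since $n+1=d(q+1)-q$, this is the constant $A_{d,q}$ of \cite{DT}, and the following is Theorem 1.1 of that paper.

\begin{theorem}[\textsc{Face volume densities in $\Hd$}]\label{thm:main}
For all $d\geq2$, $k\in\{0,\ldots,d-1\}$ and $\lambda>0$,
\[
D_{d,k}(\lambda)=\frac{\lambda^{q+1}}{(q+1)!}\,A_{d,q}\int_0^\infty e^{-\lambda b_d(r)}\sinh^{(d-1)(q+1)}(r)\,\dd r .
\]
\end{theorem}

The proof is contained in Sections \ref{sec:prelim}--\ref{sec:proof}.

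\section{Applications to the IPVT and to random simplices}

We record two known results which follow from the argument. Neither is used in the proof of Theorem \ref{thm:main}. The first is \cite[Corollary 2.1]{DT}. By \cite[Lemma 4.1]{IPVT}, the limit in it is the $k$-volume density of the IPVT.

\begin{cor}[\textsc{Low-intensity limit}]\label{cor:ideal}
For $d\geq2$ and $k\in\{0,\ldots,d-1\}$,
\[
\lim_{\lambda\downarrow0}D_{d,k}(\lambda)=\frac{A_{d,q}}{q+1}\,\frac{(d-1)^q}{\omega_d^{q+1}}.
\]
\end{cor}

The second is the case of Miles' formula \cite{Miles} which serves as an input in \cite{DT}.

\begin{cor}[\textsc{Mean volume of an inscribed simplex}]\label{cor:miles}
Let $d\geq2$ and $1\leq q\leq d$. The convex hull of $q+1$ independent uniform points of $\Sp^{d-1}$ has expected $q$-volume $A_{d,q}/(q!\,\omega_d^{q+1})$.
\end{cor}

\section{Notation and preliminaries}\label{sec:prelim}

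\paragraph{The two spaces.}
Let $M$ be $\Hd$ or $\Sp^d$, and put
\[
(\kappa,\cs,\sn,R)=
\begin{cases}
(-1,\cosh,\sinh,\infty),&M=\Hd,\\
(+1,\cos,\sin,\pi),&M=\Sp^d.
\end{cases}
\]
In both cases $\cs'=-\kappa\sn$. On $\R\times\R^d$ consider the non-degenerate bilinear form $[(a,v),(a',v')]=aa'+\kappa\langle v,v'\rangle$, where $\langle\cdot,\cdot\rangle$ is the Euclidean scalar product. We realize $M$ as the component of $\{x:[x,x]=1\}$ containing $\origin=(1,0)$, so that $\cs(\dist(x,y))=[x,y]$. Writing $\dd x$ for the volume measure on $M$ and $\dd u$ for the surface measure on $\Sp^{d-1}$, polar coordinates about $\origin$ read
\begin{equation}\label{eq:polar}
x=(\cs(r),\sn(r)u),\qquad \dd x=\sn^{d-1}(r)\,\dd r\,\dd u,\qquad 0<r<R,\quad u\in\Sp^{d-1}.
\end{equation}
Bold letters denote tuples, which are integrated against product measures.

\paragraph{Equidistant sets.}
The set of points equidistant from the entries of $\bx=(x_0,\ldots,x_j)\in M^{j+1}$ is given by linear equations:
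\begin{equation}\label{eq:L}
L(\bx)=\{y\in M:[y,x_i-x_0]=0\text{ for }i=1,\ldots,j\}.
\end{equation}
An affine hyperplane of $\R^{d+1}$ meets $M$ in a null set. Choosing the points one after another, we see that almost every tuple of at most $d+2$ points of $M$ is affinely independent. Hence, for $j\leq d+1$ and almost every $\bx\in M^{j+1}$,
\begin{equation}\label{eq:generic}
L(\bx)=M\cap V\quad\text{for a linear subspace $V\subset\R^{d+1}$ of dimension $d+1-j$}.
\end{equation}
For $j=d+1$ this set is empty. For $j\leq d$ it is a great $(d-j)$-sphere if $M=\Sp^d$, and it is empty or a totally geodesic $(d-j)$-plane if $M=\Hd$. In the same way, almost every tuple of at most $d+1$ points of $\Sp^{d-1}$ is affinely independent.

\paragraph{Two standard facts.}
First, a locally finite isometry-invariant Borel measure on $M$ is a constant multiple of $\cH^d$ \cite[Section 13.3]{SW08}. Second, the Mecke equation \cite[Corollary 3.2.3]{SW08} states that, for measurable $g\geq0$,
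\begin{equation}\label{eq:mecke}
\EE\sum_{\bx\in\eta_{\lambda,\neq}^{j+1}}g(\bx,\eta_\lambda)
=\lambda^{j+1}\int_{(\Hd)^{j+1}}\EE\, g(\bx,\eta_\lambda\cup\{x_0,\ldots,x_j\})\,\dd\bx,
\end{equation}
where the sum runs over ordered tuples of distinct nuclei.

\section{An integral formula common to the sphere and hyperbolic space}

\begin{prop}[\textsc{Integration over equidistant sets}]\label{prop:key}
Let $M\in\{\Hd,\Sp^d\}$ and let $f:[0,\infty)\to[0,\infty)$ be continuous. For Borel sets $W\subset M$ put
\[
\mu_f(W)=\int_{M^{q+1}}\int_{L(\bx)\cap W}f(\dist(y,x_0))\,\cH^k(\dd y)\,\dd\bx .
\]
Then
\begin{equation}\label{eq:key}
\mu_f(W)=A_{d,q}\,\cH^d(W)\int_0^Rf(r)\sn^n(r)\,\dd r .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the formula holds with a constant that does not depend on $M$.}
By monotone convergence we may assume that $f$ has compact support. Let $B$ be the open unit ball of $\R^d$. For $0<\eps\leq1/2$, the central projection
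\[
\phi_\eps(w)=\frac{(1,\eps w)}{\sqrt{1+\kappa\eps^2\|w\|^2}},\qquad w\in B,
\]
maps $B$ onto a ball $W_\eps\subset M$ about $\origin$. Its radius is $\operatorname{artanh}\eps$ or $\arctan\eps$, hence at most $2\eps$. We have $\phi_\eps(w)=\phi_1(\eps w)$, and the differential of $\phi_1$ at $0$ is an isometry. Therefore $\phi_\eps$ multiplies $m$-dimensional volumes by $\eps^m(1+o(1))$ as $\eps\downarrow0$, uniformly on $B$.

Write $x_i=(\cs(r_i),\sn(r_i)u_i)$. If $L(\bx)$ meets $W_\eps$, then $|r_i-r_0|\leq4\eps$ by the triangle inequality. We therefore substitute $r_0=r$ and $r_i=r+\eps t_i$ for $1\leq i\leq q$. Since $d=q+k$, \eqref{eq:polar} gives
\begin{equation}\label{eq:scaled}
\frac{\mu_f(W_\eps)}{\eps^d}
=\int_{(\Sp^{d-1})^{q+1}}\int_{[-4,4]^q}\int_0^R I_\eps\,\prod_{i=0}^q\sn^{d-1}(r_i)\,\dd r\,\dd\bt\,\dd\bu,
\end{equation}
where
\[
I_\eps=\eps^{-k}\int_{L(\bx)\cap W_\eps}f(\dist(y,x_0))\,\cH^k(\dd y)
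\]
if all $r_i$ lie in $(0,R)$, and $I_\eps=0$ otherwise.

By \eqref{eq:L}, $\phi_\eps(w)\in L(\bx)$ means that $[(1,\eps w),x_i-x_0]=0$ for all $i$. Using $\cs'=-\kappa\sn$, these equations become
\begin{equation}\label{eq:flat}
\Big\langle w,\frac{\sn(r+\eps t_i)}{\sn(r)}\,u_i-u_0\Big\rangle
=\frac1{\eps\sn(r)}\int_r^{r+\eps t_i}\sn(s)\,\dd s,\qquad i=1,\ldots,q.
\end{equation}
Let $E_\eps\subset\R^d$ be their solution set, so that $L(\bx)\cap W_\eps=\phi_\eps(E_\eps\cap B)$. As $\eps\downarrow0$, the coefficients of \eqref{eq:flat} converge to those of the system defining
\[
E(\bt,\bu)=\{w\in\R^d:\langle w,u_i-u_0\rangle=t_i\text{ for }i=1,\ldots,q\},
\]
in which neither $r$ nor $\kappa$ appears.

For almost every $(\bt,\bu)$ this system has rank $q$, and the $k$-flat $E(\bt,\bu)$ is not at distance exactly $1$ from $0$. Indeed, for affinely independent $\bu$ the exceptional $\bt$ form the boundary of an ellipsoid. The distance of the solution set from $0$ is continuous in the coefficients at a system of rank $q$. The volume of the intersection of a $k$-flat with $B$ is a function of this distance, continuous except possibly at $1$. Thus $\cH^k(E_\eps\cap B)\to\cH^k(E(\bt,\bu)\cap B)$. Since $|\dist(y,x_0)-r|\leq2\eps$ on $W_\eps$, we obtain
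\[
I_\eps\longrightarrow f(r)\,\cH^k(E(\bt,\bu)\cap B)\qquad\text{almost everywhere}.
\]

For each $\eps$, \eqref{eq:generic} shows that $E_\eps=\{w:(1,\eps w)\in V\}$ is empty or a $k$-flat for almost every $\bx$. So $\cH^k(E_\eps\cap B)$ is at most the volume of the unit $k$-ball, and $I_\eps$ is bounded almost everywhere by a constant independent of $\eps$. Moreover, $I_\eps=0$ when $r>1+\sup\operatorname{supp}f$. Hence $\mu_f(W_\eps)$ is finite, and dominated convergence applies to \eqref{eq:scaled} along any sequence $\eps\downarrow0$. As $\cH^d(W_\eps)\sim\eps^d\cH^d(B)$, it yields
\[
\lim_{\eps\downarrow0}\frac{\mu_f(W_\eps)}{\cH^d(W_\eps)}=K_{d,q}\int_0^Rf(r)\sn^n(r)\,\dd r,
\]
where
\begin{equation}\label{eq:K}
K_{d,q}=\frac1{\cH^d(B)}\int_{(\Sp^{d-1})^{q+1}}\int_{[-4,4]^q}\cH^k(E(\bt,\bu)\cap B)\,\dd\bt\,\dd\bu .
\end{equation}
The measure $\mu_f$ is isometry-invariant and finite on an open ball, so it is a multiple of $\cH^d$. This proves \eqref{eq:key} in both spaces, with $K_{d,q}$ in place of $A_{d,q}$.

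\medskip
\emph{Step 2: the sphere determines the constant.}
Take $M=W=\Sp^d$ and $f\equiv1$. The space $(\Sp^d)^{q+1}$ has volume $\omega_{d+1}^{q+1}$, and almost every $L(\bx)$ is a great $k$-sphere, of volume $\omega_{k+1}$. Step 1 therefore says that
\[
\omega_{d+1}^{q+1}\,\omega_{k+1}
=K_{d,q}\,\omega_{d+1}\int_0^\pi\sin^n(r)\,\dd r
=K_{d,q}\,\omega_{d+1}\,\frac{\omega_{n+2}}{\omega_{n+1}},
\]
where the last equality comes from polar coordinates on $\Sp^{n+1}$. By \eqref{eq:A}, $K_{d,q}=A_{d,q}$.
\end{proof}

\begin{remark}
A locally finite measure on $\Hd\times[0,\infty)$ is determined by the integrals of the functions $\mathbf 1_W(y)f(r)$. Hence Proposition \ref{prop:key} also gives a new proof of the hyperbolic Blaschke--Petkantschin formula \cite[Proposition 4.1]{DT}, in which these products are replaced by an arbitrary measurable $h(y,r)\geq0$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

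What remains is the classical reduction by the Mecke equation, as in \cite[Section 5]{DT}. It relies on the normality of the tessellation. This property is known, see \cite{GS} for a more general statement, but we include the short argument.

Almost surely $\eta_\lambda$ is non-empty and locally finite and, by \eqref{eq:mecke}, all tuples of at most $d+2$ distinct nuclei satisfy \eqref{eq:generic}. Let $N(y)$ be the set of nuclei nearest to $y\in\Hd$. Since $y\in L(N(y))$, we have $|N(y)|\leq d+1$, and $L(N(y))$ is a plane of dimension $d+1-|N(y)|$. The cells containing $y$ are the $C(x)$ with $x\in N(y)$. Their intersection equals $C(x)\cap L(N(y))$ for each such $x$, so it is a face of each of them. Near $y$ it coincides with $L(N(y))$, because the other nuclei remain strictly farther away. It is thus the unique face with $y$ in its relative interior, and its dimension is $d+1-|N(y)|$.

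Consequently, the relative interiors of the $k$-faces partition $Y=\{y:|N(y)|=q+1\}$, and their relative boundaries lie in $Z=\{y:|N(y)|>q+1\}$. The set $Z$ is empty if $k=0$ and is covered by countably many $(k-1)$-planes otherwise, so $\cH^k(Z)=0$. For $y\notin Z$, the number of ordered $(q+1)$-tuples of distinct points of $N(y)$ is $(q+1)!\,\mathbf 1_Y(y)$. Hence
\[
\sum_{F\in X_k(\eta_\lambda)}\cH^k(F\cap W)
=\frac1{(q+1)!}\sum_{\bx\in\eta_{\lambda,\neq}^{q+1}}\int_{L(\bx)\cap W}
\mathbf 1\{\eta_\lambda\cap B^\circ(y,\dist(y,x_0))=\varnothing\}\,\cH^k(\dd y),
\]
where $B^\circ(y,r)$ is the open hyperbolic ball with centre $y$ and radius $r$.

Now take expectations and apply \eqref{eq:mecke}. The added points $x_0,\ldots,x_q$ lie on the boundary of the open ball, so the ball is empty with probability $f(\dist(y,x_0))$, where $f(r)=e^{-\lambda b_d(r)}$. By Proposition \ref{prop:key},
\[
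D_{d,k}(\lambda)=\frac{\lambda^{q+1}}{(q+1)!}\,\frac{\mu_f(W)}{\cH^d(W)}
=\frac{\lambda^{q+1}}{(q+1)!}\,A_{d,q}\int_0^\infty e^{-\lambda b_d(r)}\sinh^{n}(r)\,\dd r,
\]
which is the assertion.\qed

\section{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary \ref{cor:ideal}]
As in \cite{DT}, put $\psi(s)=\sinh^{d-1}(b_d^{-1}(s))$. Substituting $s=\lambda b_d(r)$ in Theorem \ref{thm:main} gives
\[
D_{d,k}(\lambda)=\frac{A_{d,q}}{(q+1)!\,\omega_d}\int_0^\infty e^{-s}\big(\lambda\psi(s/\lambda)\big)^q\,\dd s .
\]
By l'H\^opital's rule, $\psi(s)/s\to(d-1)/\omega_d$ as $s\to\infty$. Since $\psi$ is continuous, there is a constant $c$ such that $\lambda\psi(s/\lambda)\leq c(1+s)$ for all $\lambda\leq1$ and $s\geq0$. By dominated convergence, the integral tends to $q!\,((d-1)/\omega_d)^q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:miles}]
Let $u_0,\ldots,u_q\in\Sp^{d-1}$ be affinely independent, and let $\Delta(\bu)$ be the $q$-volume of their convex hull. The linear map $w\mapsto(\langle w,u_i-u_0\rangle)_{i=1}^q$ sends $B$ into $[-2,2]^q$. On the orthogonal complement of its kernel it multiplies $q$-volumes by $q!\,\Delta(\bu)$. By Fubini's theorem, the inner integral in \eqref{eq:K} therefore equals $q!\,\Delta(\bu)\,\cH^d(B)$. Hence $q!\int\Delta(\bu)\,\dd\bu=K_{d,q}=A_{d,q}$, and dividing by $q!\,\omega_d^{q+1}$ gives the claim.
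\end{proof}

\end{document}
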